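\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Dehn filling of the magic 3-manifold by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martelli and Petronio determined which Dehn fillings of the exterior of the
3-component chain link are not hyperbolic, and identified the resulting manifolds.
Their proof relies on a large computer search. We prove the whole classification
without a computer. The main tool for hyperbolicity is the averaging of linear
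inequalities between the boundary slopes of a singular surface and its Euler
characteristic. The non-hyperbolic fillings are identified by substitutions in
the Wirtinger presentation.

\smallskip
\noindent MSC (2020): 57K32 (primary), 57K30, 57M05 (secondary).
\end{abstract}

This paper is about the exterior $N$ of the alternating chain link with three
components. It is a hyperbolic manifold~\cite[\S6.8]{Th}, known as the magic
manifold, whose Dehn fillings include the exteriors of the Whitehead link and of
the figure-eight knot. Its non-hyperbolic fillings, partial or not, were
classified by Martelli and Petronio~\cite[Theorems 1.1--1.3]{MP}. We give a new
proof of that result, which is restated below as Theorems~\ref{which}
and~\ref{what}.

\paragraph{Earlier proofs}
In~\cite{MP} the non-hyperbolic fillings are recognized by moves on spines, with
the details omitted in two cases, and by symmetries found with SnapPea.
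Hyperbolicity of the other fillings comes from the $2\pi$-theorem and a machine
examination of $253000$ triples of slopes. Martelli, Petronio and
Roukema~\cite{MPR} later gave a faster search, certified by interval arithmetic.
We know of no earlier proof that avoids a computer.

\paragraph{Gauges}
We call a length function $\ell$ on slopes a \emph{gauge} if
$\ell(\partial S)\leqslant-2\chi(S)$ for every essential singular surface $S$.
Filling along slopes of length greater than $2$ then gives a hyperbolic manifold.
We show that one gets a gauge on $N$ by assigning to the slope $p/q$, on the three
boundary tori respectively, the lengths
$$|p+2q|,\quad |q|,\quad |q|\qquad\text{or}\qquad 0,\quad |p+q|,\quad |p+q|.$$
Each of these misses many hyperbolic fillings. But the tori can be permuted, and
\emph{gauges form a convex set}. For example, averaging the first gauge over
permutations, with suitable weights, shows that for positive integers $l,m,n$
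the manifold $N(l,m,n)$ is hyperbolic when
$\frac1{l+1}+\frac1{m+1}+\frac1{n+1}<1$, and this condition is sharp. Gauges and
symmetries settle everything except some fillings of the figure-eight sister and
one further manifold. After one use of the 6-theorem, two well-known closed
manifolds are left.

\paragraph{Sources of the ideas}
The deduction of hyperbolicity from an inequality on singular surfaces follows
Agol~\cite{Ag} and Lackenby~\cite{La}. The first gauge is the intersection number
with the degeneracy locus of a fibration. The use of a single degeneracy locus
goes back to Gabai--Oertel~\cite{GO} and Brittenham~\cite{Br}. For embedded
surfaces the corresponding inequality is due to Ichihara~\cite{Ic}, extending
results of Gabai, Wu and Ichihara--Ozawa. The fibrations of $N$ are described
in~\cite{KKT}. The second gauge comes from angled blocks, in the spirit
of~\cite{La} and of Futer--Gu\'eritaud~\cite{FG}. All the statements of
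Section~\ref{main} are from~\cite{MP}, but nothing from that paper is assumed.

We do assume standard 3-manifold theory, including geometrization~\cite{AFW}.
For the last two closed manifolds, and only there, we also quote bounds of
Gordon, Oh and Wu on distances between exceptional slopes. These
predate~\cite{MP}.

\paragraph{Plan of the paper}
Section~\ref{main} fixes the notation and states the classification.
Section~\ref{proofs} proves it.

\section{Exceptional fillings of the chain-link exterior}\label{main}

All 3-manifolds are compact, connected and orientable, with boundary a possibly
empty union of tori. Equality means homeomorphism, and hyperbolic means that the
interior is complete hyperbolic of finite volume.

\paragraph{Slopes}
We orient the link invariantly under its rotation of order 3, and take the mirror
image in which all crossings are positive. Slopes on the boundary tori
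$T_1,T_2,T_3$ are written in meridian-longitude coordinates. Rotations of the
link realize all permutations of the tori, so the order of the slopes in
$N(\alpha)$, $N(\alpha,\beta)$ and $N(\alpha,\beta,\gamma)$ is immaterial.

\paragraph{Seifert and graph manifolds}
Let $F$ be the sphere $S^2$, the disc $D$ or the annulus $A$. The Seifert manifold
$(F,(p_1,q_1),\ldots,(p_k,q_k))$ has fundamental group generated by a central
fibre $\lambda$ and by \emph{sections} whose product is $1$. There is a section
$x_j$ for each pair, with $x_j^{p_j}\lambda^{q_j}=1$, and a section $\mu$ for each
boundary torus. We allow $|p_j|\leqslant1$.

The symbols $M\cup_XM'$ and $M/_X$ denote gluings of boundary tori. The columns of
$X$ express the basis $(\mu,\lambda)$ of the first torus in the basis
$(\mu',\lambda')$ of the second. One has $M\cup_XM'=M\cup_{-X}M'$. We write $T_X$
for the torus bundle with monodromy $X$, and set
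$$A_2=(A,(2,1)),\qquad D_2=(D,(2,1),(2,1)),\qquad D_3=(D,(2,1),(3,1)).$$

\begin{teo}\label{which}
A filling of one, two or three boundary tori of $N$ is non-hyperbolic if and only
if its slopes include, in some order,
\begin{itemize}
\item one of the slopes $\infty,-3,-2,-1,0$; or
\item one of the pairs $(1,1)$, $(-4,-\frac12)$, $(-\frac32,-\frac52)$; or
\item one of the $14$ triples in the first column of Table~\ref{tab}.
\end{itemize}
\end{teo}

We refer to these fillings as the \emph{listed} ones.

\begin{teo}\label{what}
The listed fillings are given by Table~\ref{tab} and by the formulae
\begin{align}
N(\infty,\tfrac pq,\tfrac rs)&=L(pr-qs,\ p'r-q's),\quad\text{where }pq'-qp'=\pm1,\label{finf}\\
N(-3,\tfrac pq,\tfrac rs)&=(D,(2,1),(p+q,q))\cup_{\m0110}(D,(2,1),(r+s,s)),\label{f3}\\
N(-2,\tfrac pq,\tfrac rs)&=(S^2,(3,2),(p+2q,-q),(r+2s,-s)),\label{f2}\\
N(-1,\tfrac pq,\tfrac rs)&=(S^2,(2,1),(p+3q,-q),(r+3s,-s)),\label{f1}\\
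N(0,\tfrac pq,\tfrac rs)&=(D,(q,p+2q),(s,r+2s))\cup_{\m01{-1}{-1}}D_3,\label{f0}\\
N(1,1,\tfrac pq)&=(A,(q,p+q))\big/_{\m0110},\label{f11}\\
N(-4,-\tfrac12,\alpha)&=N(0,-\tfrac32,-\alpha-3),\qquad
N(-\tfrac32,-\tfrac52,\alpha)=N(0,-\tfrac32,-\tfrac{2\alpha+5}{\alpha+2}).\label{fpairs}
\end{align}
Moreover $N(\infty)=T^2\times I$, and (\ref{f3})--(\ref{fpairs}) remain true for
partial fillings, the pair belonging to an omitted slope being replaced by a
boundary torus.
\end{teo}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|c|c||l}
\text{Triple}&\text{Moves}&\text{Equivalent triple}&\text{Manifold}\\ \hline\hline
-5,-5,-\frac12&\text{S4}&1,1,-\frac12&A_2/_{\m0110}\\
-4,-4,-\frac23&\text{S1}&1,1,-\frac32&A_2/_{\m1110}\\
-\frac73,-\frac73,-\frac32&\text{S2}&1,1,-\frac32&A_2/_{\m1110}\\
-\frac52,-\frac52,-\frac43&\text{S3}&1,1,-\frac52&A_2/_{\m2110}\\
-4,-\frac32,-\frac32&\text{S1}&1,1,-4&T_{\m{-3}1{-1}0}\\ \hline
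-\frac83,-\frac32,-\frac32&\text{S2, S1}&0,-\frac32,-\frac32&D_2\cup_{\m01{-1}{-1}}D_3\\
-4,-\frac13,1&\text{S1, S2, S1}&0,-\frac32,-\frac32&D_2\cup_{\m01{-1}{-1}}D_3\\
-\frac52,-\frac53,-\frac53&\text{S3, S1}&0,-\frac32,-\frac12&D_2\cup_{\m{-1}10{-1}}D_3\\ \hline
1,2,2&\text{S5}&0,1,2&(S^2,(2,-1),(3,1),(7,1))\\
1,2,3&\text{S5}&-1,1,2&(S^2,(2,-1),(4,1),(5,1))\\
1,2,4&\text{S5}&-2,1,2&(S^2,(3,-2),(3,1),(4,1))\\
1,2,5&\text{S5}&-3,1,2&D_2\cup_{\m0110}D_3\\ \hline
1,3,3&&&D_2\cup_{\m120{-1}}D_3\\
2,2,2&&&D_2\cup_{\m23{-1}{-2}}D_3
\end{array}$
\caption{The sporadic fillings. A move is a relation of Proposition~\ref{sym},
read in either direction.}\label{tab}
\end{table}

\begin{rem}\label{jsj}
The prime and JSJ decompositions tabulated in~\cite{MP} are the normal forms of
these expressions. They are read off by the usual rules.
\begin{itemize}
\item Replacing $(p,q)$ by $(p,q+kp)$ replaces $\mu$ by $\mu+k\lambda$. In this
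way a pair with $|p|=1$ can be removed. A pair $(0,1)$ produces a connected sum.
\item A block $(D,(p,q))$ is a solid torus with meridian $p\mu-q\lambda$, and is
absorbed by its neighbour. For integers $n$ one gets $N(1,1,n)=T_{\m{n+1}1{-1}0}$.
\item Otherwise the gluing torus is a JSJ torus unless two fibrations match. This
requires a block $(D,(2,q_1),(2,q_2))$, whose second fibre is
$\mu-\frac12(q_1+q_2)\lambda$. It happens exactly for $(-3,-3,\cdot)$, $(-3,1,1)$,
$(-3,-\frac53,-\frac53)$ and $(0,n+\frac12,-n-\frac92)$.
\end{itemize}
\end{rem}

\paragraph{Outline of the argument}
We first prove (\ref{finf})--(\ref{f11}) and the last two lines of the table by
computing fundamental groups. We then construct the gauges. Next come the
symmetries below, which give the rest of Theorem~\ref{what}. Finally we check that
every unlisted filling is hyperbolic.

\begin{prop}\label{sym}
The following hold for all slopes $\alpha,\beta$, either of which may be omitted:
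\begin{align}
N(-\tfrac32,\alpha,\beta)&=N(-4,-\tfrac{\alpha+1}{\alpha+2},-\beta-3),\tag{S1}\\
N(-\tfrac32,\alpha,\beta)&=N(-\tfrac32,-\tfrac{2\alpha+5}{\alpha+2},-\tfrac{2\beta+5}{\beta+2}),\tag{S2}\\
N(-\tfrac52,\alpha,\beta)&=N(-\tfrac52,-\tfrac{\alpha+3}{\alpha+2},-\tfrac{2\beta+3}{\beta+1}),\tag{S3}\\
N(-\tfrac12,\alpha,\beta)&=N(-\tfrac12,-\alpha-4,-\beta-4),\tag{S4}\\
N(1,2,\alpha)&=N(1,2,2-\alpha),\tag{S5}\\
N(1,-4,\alpha)&=N(1,-4,1/\alpha).\tag{S6}
\end{align}
\end{prop}

\section{Proof of the classification}\label{proofs}

\subsection{Recognition of the basic fillings}

\paragraph{The group of the link}
Indices are taken modulo $3$. The $i$-th component passes over component $i+1$,
under it, over component $i-1$, and under it. Let $a_i$ and $a_i'$ be the
Wirtinger generators of its two arcs, in this order. The relations are
$a_i'=(a_{i+1}')^{-1}a_ia_{i+1}'$ and $a_i=a_{i-1}^{-1}a_i'a_{i-1}$, and the
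longitude is $a_{i+1}'a_{i-1}$. Eliminating the $a_i'$ gives
$$\pi_1N=\gp{a_1,a_2,a_3\mid[a_i,d_i]=1},\qquad d_i=a_{i+1}a_i^{-1}a_{i-1},$$
where any one of the three relations is redundant. The longitude is $a_id_i$, so
\emph{the slope $p/q$ on $T_i$ is $a_i^{p+q}d_i^{\,q}$}. We also write $a,b,c$ for
$a_1,a_2,a_3$, so that
$$d_1=ba^{-1}c,\qquad d_2=cb^{-1}a,\qquad d_3=ac^{-1}b.$$
Filling $T_i$ along an integer $n$ replaces the $i$-th relation by
\begin{equation}\label{int}
a_{i-1}a_i^{n+1}a_{i+1}=a_i.
\end{equation}

We pass from groups to manifolds by Waldhausen's theorem~\cite{Wa}. \emph{If $Y'$
is Haken with incompressible boundary and is not an $I$-bundle, then any
isomorphism $\pi_1Y\to\pi_1Y'$ sending peripheral subgroups into peripheral
subgroups is induced by a homeomorphism.} Here $Y$ is automatically irreducible
with incompressible boundary, by the Poincar\'e conjecture, since its group is
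neither cyclic nor a free product.

For (\ref{finf})--(\ref{f0}) we fill $T_3$, eliminate a generator, and keep the
single relation $[a,d_1]=1$. We identify this partial filling and locate in it the
curves $\gamma_1=a^{p+q}d_1^q$ and $\gamma_2=b^{r+s}d_2^s$.

\paragraph{The slope $\infty$}
Deleting a component leaves the Hopf link. Its exterior is $T^2\times I$, with
$\gamma_1=a^pb^q$ and $\gamma_2=a^sb^r$. This gives (\ref{finf}).

\paragraph{The slope $-1$}
Here $c=ba$. With $u=ba^{-1}$ we have $d_1=u^2a^2$, so the group is
$\gp{a,u\mid[a,u^2]}$, and $d_2=u^{-2}b^2$. Take the fibre $\lambda=u^{-2}$ and
the sections $u,a,b^{-1}$. Then $\gamma_1=a^{p+3q}\lambda^{-q}$ and
$\gamma_2^{-1}=(b^{-1})^{r+3s}\lambda^{-s}$, which gives (\ref{f1}).

\paragraph{The slope $-2$}
With $u=ca^{-1}$ we have $b=u^2a$ and $d_1=u^3a$, so the group is
$\gp{a,u\mid[a,u^3]}$, and $d_2=u^{-3}b$. The fibre $u^{-3}$ and the sections
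$u^2,a,b^{-1}$ give (\ref{f2}) in the same way.

\paragraph{The slope $-3$}
With $u=ca^{-1}c$ and $v=c^{-1}a$ we have $a=uv^2$, $b=u^2v$, $d_1=u^2$ and
$d_2=v^2$. The group $\gp{u,v\mid[u^2,v^2]}$ is the amalgam of two Seifert groups
over $\gp{u^2,v^2}$. One has fibre $u^2$ and sections $u^{-1}$, $a$, $\mu=v^{-2}$.
The other has fibre $v^2$ and sections $b$, $v^{-1}$, $\mu'=u^{-2}$. This gives
(\ref{f3}).

\paragraph{The slope $0$}
Here $b=ca^{-1}c^{-1}$ and $d_1=ca^{-1}c^{-1}a^{-1}c$. Substituting $c=gd_1$ turns
the group into $\gp{a,g,d_1\mid aga=g^2,\ [a,d_1]}$. The first relation says that
$(ag)^2=g^3$, and
\begin{equation}\label{tref}
\gp{a,g\mid aga=g^2}=\pi_1D_3,\qquad\lambda'=g^3,\qquad\mu'=a^{-1}g^3,
\end{equation}
the other two sections being $ag^{-2}$ and $g^{-1}$. Put $z=g^3$,
$x_1=d_1a^{-1}$ and $x_2=(zx_1)^{-1}$. The whole group is the amalgam of
(\ref{tref}) with $\gp a\times\gp{z,x_1}$, which has fibre $a$ and sections
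$\mu=z$, $x_1$, $x_2$. We have $c^{-1}bc=a^{-1}$ and
$c^{-1}d_2c=gag^{-1}agd_1=a^{-2}zd_1$. Hence $\gamma_1=x_1^qa^{p+2q}$ and
$c^{-1}\gamma_2^{-1}c=x_2^sa^{r+2s}$, which gives (\ref{f0}).

\paragraph{The slopes $(1,1)$}
Fill $T_1$ and $T_2$, and put $c_k=a^kca^{-k}$. By (\ref{int}) we have
$b=a^{-2}c^{-1}a$, and the remaining relation $ab^2c=b$ becomes $[c_{-1},c]=1$. So
the group is the HNN extension of $\gp c\times\gp{c_{-1},c_1}$ in which $a$ sends
$(c_{-1},c)$ to $(c,c_1)$. Since $c_{-1}c_1d_3=1$, this gives (\ref{f11}).

\paragraph{The triples $(2,2,2)$ and $(1,3,3)$}
For $e\in\{0,1\}$ consider
$$H_e=\gp{u,v,w,b\mid uv=vw=wu,\ \ ubv=b,\ \ bwb=vuv^e}.$$
With $h=uv$ and $k=bh$ these relations become
$$uhu=h^2,\qquad kuk^{-1}=u^{-1},\qquad k^2=u^{e-3}h^3.$$
The second one presents $\pi_1D_2$, with $\lambda=k^2$ and $\mu=uk^2$. By
(\ref{tref}), $H_e$ is therefore the group of
$D_2\cup_XD_3$ with $X=\m{2-e}{3-e}{e-1}{e-2}$.

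We show that $H_e$ is also the group of $N(2-e,2+e,2+e)$, whose relations are
\begin{equation}\label{three}
ca^{3-e}b=a,\qquad ab^{3+e}c=b,\qquad bc^{3+e}a=c.
\end{equation}
The first two give $ca^{2-e}b=ab^{-1}a^{-1}b=ab^{2+e}c$, and likewise this element
equals $bc^{2+e}a$. It follows that $u=ab^{1+e}$, $v=bc$, $w=c^{1+e}a$ satisfy the
relations of $H_e$; for $e=1$ note that $wu=c(ca^2b)b=cab$.

Conversely, in $H_e$ put $a=ub^{-1-e}$ and $c=b^{-1}v$. If $e=0$, then $ca=w$ and
$ca^3b=hb^{-1}u=hv^{-1}b^{-1}=a$. If $e=1$, then $bhb=bwbv^{-1}=vu$, so $cab=h$
and $c^2a=b^{-1}vhb^{-1}=w$; now $wu=h$ reads $ca^2b=a$. In both cases
$ab^{3+e}c=ubv=b$ and $bc^{3+e}a=vcw=vb^{-1}h=b^{-1}u^{-1}h=c$. So (\ref{three})
holds. The two substitutions are mutually inverse, and the last two lines of
Table~\ref{tab} follow.

\subsection{Gauges}

Let $X$ be hyperbolic with non-empty boundary. Let $S$ be a compact connected
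orientable surface with boundary, other than a disc. A map
$(S,\partial S)\to(X,\partial X)$ is \emph{essential} if
\begin{itemize}
\item[(i)] no homotopically non-trivial simple closed curve in $S$ becomes
null-homotopic in $X$;
\item[(ii)] no essential simple proper arc in $S$ becomes homotopic, relative to
its ends, into $\partial X$.
\end{itemize}
An annulus is never essential, so $\chi(S)<0$. A \emph{gauge} $\ell$ on $X$ is a
choice of seminorm on $H_1(T;\R)$, for each torus $T\subset\partial X$, such that
every essential map satisfies
$$\ell(\partial S)\leqslant-2\chi(S).$$
Here $\ell(\partial S)$ is the sum of the lengths of the boundary curves. A convex
combination of gauges is a gauge.

\begin{prop}\label{fill}
Let $\ell$ be a gauge on $X$, and let $M$ be obtained by filling some of the tori
of $\partial X$ along slopes $\gamma_i$.
\begin{itemize}
\item[(a)] If every $\ell(\gamma_i)>2$, and $\ell$ is non-zero on every unfilled
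torus, then $M$ is hyperbolic.
\item[(b)] If every $\ell(\gamma_i)\geqslant2$, and $M$ is hyperbolic with
boundary, then $\ell$ is a gauge on $M$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V$ be the union of the filling solid tori. We consider in turn maps
$g:\Sigma\to M$ of four kinds: (1) spheres that are not null-homotopic; (2) discs
whose boundary is a homotopically non-trivial loop in the interior of $V$; (3) in
case (a), $\pi_1$-injective tori; (4) in case (b), essential maps.

Make $g$ transverse to $\partial V$ and put $S=g^{-1}(X)$. Let $\chi_-(S)$ be the
sum of $\max(0,-\chi)$ over the components of $S$. Minimize
$(\chi_-(S),|\partial S|)$ lexicographically, over all maps of kind (1), or within
the homotopy class for the other kinds. Kind (1) is excluded first, so for the
others we may use $\pi_2M=0$.

We claim that every component of $S$ with boundary is essential. It is not a disc,
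for a disc could be pushed into $V$. A curve violating (i) bounds a disc in
$\Sigma$, on which $g$ can be redefined so as to map into $X$. This lowers the
complexity. (On a sphere there are two such discs, and for one of them the new map
is not null-homotopic.) An arc violating (ii) with ends on $\partial V$ can be
pushed into $V$, which cuts $S$ along the arc and lowers the complexity. An arc
violating (ii) with ends on $\partial M$ cuts a disc off $\Sigma$. The boundary of
this disc is null-homotopic in $X$, since $\partial M$ is $\pi_1$-injective in
$M$. By (i) the disc lies in $S$, so the arc was not essential. The claim is
proved.

Let $E_1,\ldots,E_n$ be the disc components of $g^{-1}(V)$. By (i), each
$\partial E_j$ is a non-zero multiple of some $\gamma_i$. Unless $\Sigma$ is
closed and maps into $X$, or $\Sigma$ maps into $V$, we obtain
\begin{equation}\label{count}
-2\chi(\Sigma)\ \geqslant\ -2\chi(S)-2n\ \geqslant\
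\ell(\partial\Sigma\cap S)+\sum_{j=1}^n\big(\ell(\partial E_j)-2\big).
\end{equation}
Since $X$ and $V$ are aspherical, this excludes kinds (1) and (2). For kind (4) it
proves (b). A torus of kind (3) cannot lie in $V$. If it meets $V$ then
$\chi(S)<0$, so $n>0$, against (\ref{count}). It therefore lies in $X$, and is
homotopic into $\partial X$, hence into $\partial M$.

In case (a) we conclude that $\pi_2M=0$, that $\pi_1M$ is infinite, and that every
$\Z^2$ in it is peripheral. By geometrization, $M$ is hyperbolic or is Seifert
with non-empty boundary. In the latter case, fill the remaining tori along slopes
of length greater than $2$. The result is hyperbolic by the closed case, which is
impossible for a filling of a Seifert manifold.
\end{proof}

\paragraph{The gauge of a fibration}
Suppose that $X$ fibres over the circle. The monodromy is
pseudo-Anosov~\cite{Th2}. So the punctured fibre has a singular Euclidean metric
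in which the monodromy is affine and preserves the horizontal direction, and no
horizontal segment joins two singularities or punctures.

Let $\Omega$ be the metric completion of the universal cover of the fibre. It is a
CAT(0) space, on which $\pi_1X$ acts by lifts of powers of the monodromy. We call
the added points \emph{cusps}. They have infinite cone angle and correspond to the
components of $\partial\widetilde X$. The horizontal rays from a cusp $x$ divide
$\Omega$ into a bi-infinite sequence of \emph{sectors}, and the stabilizer of $x$
shifts this sequence. On each boundary torus $T$ this defines, up to sign, a
homomorphism $\tau:H_1(T)\to\Z$. It is non-zero, because its value on a boundary
curve of the fibre is the number of prongs there.

For a cusp $y\neq x$, let $\sigma_x(y)$ be the sector at $x$ containing $y$. We
use two facts, of which the first resembles Behrstock's inequality~\cite{Be}.
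\begin{itemize}
\item[(A)] \emph{If $\sigma_x(y)\neq\sigma_x(z)$ then $\sigma_y(x)=\sigma_y(z)$.}
Indeed, horizontal rays from different cusps are disjoint. So those from $y$ stay
in $\sigma_x(y)$ and miss the geodesic $[x,z]$.
\item[(B)] \emph{Given $y$ and $z$, only finitely many sectors, at all cusps $x$
together, lie strictly between $\sigma_x(y)$ and $\sigma_x(z)$.} Indeed, for such
an $x$ the angle between $[x,y]$ and $[x,z]$ exceeds $\pi$, so $x$ is one of the
finitely many cusps on $[y,z]$.
\end{itemize}

\begin{prop}\label{fib}
The function $|\tau|$ is a gauge on $X$.
\end{prop}

\begin{proof}
Let $S\to X$ be essential. Choose an ideal triangulation of $S$, which has
$-2\chi(S)$ triangles, and lift it to the universal cover $\widetilde S$. Each
ideal vertex is labelled, equivariantly, by a cusp. By (ii), the ends of a lift of
an essential simple arc have different labels.

Consider the pairs $(v,\sigma)$ where $v$ is a vertex whose boundary curve has
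$\tau\neq0$, and $\sigma$ is a sector at the label $x$ of $v$. They form
$|\tau|(\partial S)$ orbits under $\pi_1S$. It suffices to map them equivariantly
and injectively to triangles.

\emph{The map.} List the neighbours of $v$ anticlockwise as $u_j$, $j\in\Z$. Their
labels drift from one end of the sequence of sectors at $x$ to the other. Let $j$
be the first index for which the label of $u_j$ is in $\sigma$ or beyond it. If it
is in $\sigma$, take the triangle $vu_{j-1}u_j$. Otherwise the edge $u_{j-1}u_j$
\emph{straddles} $\sigma$: its labels lie strictly on opposite sides of $\sigma$.
Walk across this edge. If the label of the new vertex is $x$ or lies in $\sigma$,
stop and take the triangle just entered. If not, exactly one other edge of that
triangle straddles $\sigma$; cross it and repeat.

The walk never backtracks, and it can be retraced from any of its edges by the same
rule. By (B) there are finitely many orbits of pairs consisting of a cooriented
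edge and a sector that it straddles. Two steps of the walk cannot be in the same
orbit, as retracing from them takes different times. So the walk stops.

\emph{The walk does not stop at a vertex $v'$ labelled $x$.} If it did, the
triangles visited would form a polygon bounded by two edge paths from $v$ to $v'$.
The inner labels of one path lie before $\sigma$, and those of the other after
$\sigma$. Consider a translate of this polygon, belonging to a sector $\sigma'$ at
a cusp $x'$. We find a path in each polygon such that the two meet at most at
common ends.

If $x'=x$, order the sectors so that $\sigma\leqslant\sigma'$, and take the path
before $\sigma$ and the path after $\sigma'$. If $x'\neq x$, one path of the first
polygon has no label in $\sigma_x(x')$. By (A), all its labels lie in
$\sigma_{x'}(x)$. One path of the second polygon has no label in that sector.

So $\{v,v'\}$ is not linked with any of its translates. Thus $v$ and $v'$ are the
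ends of a lift of an essential simple arc, which contradicts (ii).

\emph{Injectivity.} Call $x$ a \emph{centre} of a triangle if no two of its labels
lie in the same sector at $x$. A triangle has at most one centre. For if $x$ is a
centre and $x'\neq x$, two of the labels are outside $\sigma_x(x')$, and by (A)
both lie in $\sigma_{x'}(x)$.

The triangle assigned to $(v,\sigma)$ has centre $x$, so it determines $x$. If $x$
is one of its labels, the triangle is $vu_{j-1}u_j$, which determines $v$ and
$\sigma$. Otherwise $\sigma$ is the middle one of the sectors of its three labels,
and $v$ is found by retracing the walk.
\end{proof}

\paragraph{Two gauges on $N$}
The distances of a slope $p/q$ from the slopes $\infty$, $-2$ and $-1$ are
$$\delta_\infty=|q|,\qquad\delta_{-2}=|p+2q|,\qquad\delta_{-1}=|p+q|.$$
Let $F_i$ be $\delta_{-2}$ on $T_i$ and $\delta_\infty$ on the other two tori. Let
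$G_i$ be $0$ on $T_i$ and $\delta_{-1}$ on the other two.

\begin{prop}\label{F}
Each $F_i$ is a gauge on $N$.
\end{prop}

\begin{proof}
The subgroup $\gp{d_1,d_2,c}=\gp{d_1,d_2,ba^{-1}}=\gp{d_1,d_2,a^{-1}b}$ is
normalized by $a$. It is therefore the kernel of the map $\pi_1N\to\Z$ given by
$a,b\mapsto1$ and $c\mapsto0$. As this kernel is finitely generated, $N$ fibres by
Stallings' theorem~\cite{St}. We compute the gauge $|\tau|$ by testing it on pairs
of pants.

Let $e_i=d_ia_i^{-1}$ be the curve of slope $-2$. The identities
$$e_3e_2e_1=1,\qquad a_i^2e_i=(a_ia_{i+1}a_i^{-1})\,a_{i-1}$$
give maps of a pair of pants with one boundary curve on each torus. They are
essential, because an arc violating (ii) would make a non-trivial curve of one
torus homotopic into another. Hence $u_i=\tau(a_i)$ and $v_i=\tau(e_i)$ satisfy
$$|v_1|+|v_2|+|v_3|\leqslant2,\qquad
|2u_i+v_i|+|u_{i+1}|+|u_{i-1}|\leqslant2,\qquad(u_i,v_i)\neq(0,0).$$
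The $u_i$ are not all zero, by the first inequality. If two are non-zero, the
second inequality forces the third to be non-zero as well. It then gives
$v_i=-2u_i$ for all $i$, against the first inequality. So exactly one is non-zero,
say $u_1$. Then $|v_2|=|v_3|=1$, $v_1=0$ and $|u_1|=1$. This says that
$|\tau|=F_1$, and the other $F_i$ follow by symmetry.
\end{proof}

\begin{prop}\label{G}
Each $G_i$ is a gauge on $N$.
\end{prop}

\begin{proof}
We treat $G_3$. Eliminating $c$ shows that $\pi_1N$ is the quotient of
$\pi_1T_1*\pi_1T_2$ by the single relator $ab^{-1}d_1b^{-1}ad_2^{-1}$.

\emph{The blocks.} Glue $T_1\times I$ to $T_2\times I$ along a disc in the tori
$T_i\times1$, and mark six points in cyclic order on the boundary of the disc.
Outside the disc, draw on $T_1\times1$ parallel arcs $1\to5$ and $2\to4$
representing $a$, and a disjoint arc $3\to6$ representing $d_1$. On $T_2\times1$
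draw parallel arcs $5\to3$ and $6\to2$ representing $b^{-1}$, and a disjoint arc
$4\to1$ representing $d_2^{-1}$. The six arcs form a non-separating simple closed
curve that spells the relator. Attaching a 2-handle along it gives $N$, by
Waldhausen's theorem, since every $\Z^2$ in $\pi_1N$ is peripheral.

Extend the disc radially across the handle to the cocore $\kappa$. It becomes a
12-gon $P$, with sides alternately on $\kappa$ and on $T_3$. Cutting $N$ along $P$
gives two blocks $T_i\times I$. The outer torus of each block consists of $P$ and
two discs from $T_3$. It has three \emph{edges}, copies of $\kappa$, each crossing
one of the arcs. Call the two edges crossing parallel arcs \emph{heavy}, and the
third \emph{light}.

In the universal cover of the outer torus, the copies of $P$ form a grid $\Z^2$.
Light edges join neighbours in a row, and heavy edges join consecutive rows. Each
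disc from $T_3$ meets two consecutive rows. In each of them it meets one side of a
copy of $P$, or two sides adjacent to a light edge. A curve $\gamma$ on $T_i$
shifts the rows by $\delta_{-1}(\gamma)$.

\emph{The count.} Let $f:S\to N$ be essential and transverse to $\kappa$ and $P$.
Then $\Gamma=f^{-1}(P)$ is a graph with 6-valent vertices $f^{-1}(\kappa)$,
possibly with circles and with ends on $\partial S$. It cuts $S$ into regions $R$,
each mapping to a block. Let $w(R)$ be the number of corners of $R$ at heavy edges
plus the number of arcs of $\partial R$ on $T_3$. Each vertex has four heavy
corners, so
$$\chi(S)=\sum_R\big(\chi(R)-\tfrac12w(R)\big).$$
By (ii), a region contains at most one curve $\gamma$ of $\partial S$ lying on
$T_1\cup T_2$. If it contains one, it is not a disc and the rest of its boundary
is homologous to $-\gamma$, so $w(R)\geqslant\delta_{-1}(\gamma)$. It remains to
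remove disc regions with $w\leqslant1$.

Homotope $f$ to minimize first the number of vertices of $\Gamma$, and then the
number of its arcs and circles. No arc of $\Gamma$ has both ends on the same
$\kappa$-side of $P$, since pushing it across $\kappa$ would cancel two vertices.
No arc joins a $\kappa$-side to an adjacent side, since its vertex could then be
slid off $S$.

Suppose that $R$ is a disc with $w(R)\leqslant1$. Then $\partial R$ lifts to a
closed curve, which cannot change row. If it crosses a light edge it cannot turn
back, so it must return through a disc of $T_3$ alongside that edge. This yields
an arc joining adjacent sides, which was excluded. So $R$ has no corner on
$\kappa$. By (i), $\partial R$ is not a whole curve of $\partial S$. Hence $R$ is
bounded by a circle of $\Gamma$, or by an arc of $\Gamma$ and an arc of
$\partial S$ whose ends lie on one side of $P$. In both cases $R$ can be pushed
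across $P$, against minimality.
\end{proof}

\begin{cor}\label{one}
$N(\alpha)$ is hyperbolic if $\alpha\notin\{\infty,-3,-2,-1,0,-\frac32\}$.
\end{cor}

\begin{proof}
For such a slope one of $\delta_{-2},\delta_\infty,\delta_{-1}$ exceeds $2$. Apply
Proposition~\ref{fill}(a) with $F_1$, $F_2$ or $\frac12(G_2+G_3)$.
\end{proof}

\subsection{Symmetries of partial fillings}

\begin{lemma}\label{bundle}
Let $n$ be an integer with $|n+1|\geqslant3$. Then $N(1,n)$ is a hyperbolic
once-punctured torus bundle, with monodromy of trace $n+1$ and fibre of slope $1$.
The gauge of the fibration is $2\delta_\infty$ if $n>0$, and $\delta_{-1}$ if
$n<0$.
\end{lemma}

\begin{proof}
Fill $T_1$ along $1$ and $T_3$ along $n$, and put $c_k=a^kca^{-k}$. By (\ref{int})
we have $b=a^{-2}c^{-1}a$, and the remaining relation is
$c_{k+1}=c_{k-1}^{-1}c_k^{n+1}$. So the group is the extension of the free group
$\gp{c_0,c_1}$ by an automorphism of determinant $1$ and trace $n+1$. Stallings'
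theorem gives the bundle, which is hyperbolic since the monodromy is
Anosov~\cite{Gu}. The fibration sends $a,b,c$ to $1,-1,0$, so it kills $b^2d_2$,
the slope $1$.

There are two prongs at the puncture, so $\tau(p/q)=kp+(2-k)q$ for some integer
$k$. The slope $-3$ is exceptional by (\ref{f3}). Proposition~\ref{fill}(a) then
gives $|2-4k|\leqslant2$, so $k\in\{0,1\}$. The meridian goes once around the
base. Hence $k$ is odd exactly when the monodromy exchanges the prongs, that is,
when its trace is negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sym}]
For (S1), (S3) and (S4) we fill $T_3$ and give an isomorphism together with its
effect on the pairs $(a,d_1)$ and $(b,d_2)$. The targets are hyperbolic by
Corollary~\ref{one}, so Waldhausen's theorem applies. The effect on slopes is read
from the expression $a_i^{p+q}d_i^{\,q}$.

(S1) In $N(-\frac32)$ we have $d_3=t$ and $c=t^2$. The group is
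$\gp{a,t\mid[a,d_1]}$, with
$$b=t^2a^{-1}t,\qquad d_1=t^2a^{-1}ta^{-1}t^2,\qquad d_2=tat^{-2}a.$$
Using bars for $N(-4)$, its group is
$\gp{\bar a,\bar c\mid[\bar a,\bar d_1]}$, with
$$\bar b=\bar c\bar a^{-1}\bar c^3,\qquad
\bar d_1=\bar c\bar a^{-1}\bar c^3\bar a^{-1}\bar c,\qquad
\bar d_2=\bar c^{-2}\bar a\bar c^{-1}\bar a.$$
The substitution $a=\bar a^{-1}$, $t=\bar a^{-1}\bar c$ gives
$d_1=\bar a^{-1}\bar d_1$, $b=\bar d_2^{-1}$ and $d_2=\bar d_2^{-1}\bar b^{-1}$.
This proves (S1), with $\beta$ on $T_1$ and $\alpha$ on $T_2$. In particular
$N(-\frac32)$ is hyperbolic.

(S2) Apply (S1), exchange the last two slopes, and apply (S1) backwards.

(S3) In $N(-\frac52)$ we have $c=t^2$ and $d_3=t^3$. With $u=t^2a^{-1}t$, the
group is $\gp{t,u\mid[a,d_1]}$, where
$$a=tu^{-1}t^2,\qquad d_1=u^2t,\qquad b=ut^2,\qquad d_2=u^{-1}tu^{-1}t^2.$$
The substitution $t\mapsto u$, $u\mapsto t^{-1}u$ sends $(a,d_1)$ to
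$t(d_1,a^{-1}d_1)t^{-1}$, and $(b,d_2)$ to $u^{-2}(bd_2^{-1},b)u^2$.

(S4) In $N(-\frac12)$ we have $d_3=t$ and $c=t^{-2}$. With $s=ba^{-1}$ we get
$t=at^2sa$ and $d_1=st^{-2}$. Then $as^2at=ad_1a^{-1}t^2$, so the group is
$$\gp{a,s,t\mid t=at^2sa,\ \ s=as^2at}.$$
The substitution $a\mapsto a$, $t\mapsto s$, $s\mapsto ata^{-1}$ exchanges the two
relations. It sends $(a,d_1)$ to $(a,a^2d_1^{-1})$, and $(b,d_2)$ to
$(at,s^{-2}t^{-1})=s^{-2}(b^{-1},b^{-1}d_2b^{-1})s^2$.

(S5), (S6) A monodromy of trace $\pm3$ is conjugate to $\pm\m2111$, which commutes
with $\m1110$. The latter matrix induces an orientation-reversing homeomorphism of
the bundle that preserves the fibre and the horizontal direction. On slopes it is
therefore the reflection fixing $1$ and the kernel of $\tau$. By
Lemma~\ref{bundle}, this kernel is $\infty$ for $N(1,2)$ and $-1$ for $N(1,-4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{what}]
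Formulae (\ref{finf})--(\ref{f11}) and the last two lines of the table were proved
above. Formulae (\ref{fpairs}) are cases of (S1) and (S2). In every other line of
the table, the indicated moves lead to a triple covered by
(\ref{f3})--(\ref{f11}). The last column then follows by the rules of
Remark~\ref{jsj}.
\end{proof}

\subsection{Hyperbolicity of the remaining fillings}

By Theorem~\ref{what} the listed fillings are graph manifolds, possibly reducible,
so they are not hyperbolic. We prove Theorem~\ref{which} by showing that all the
others are. Proposition~\ref{fill}(a) will be used without mention.

Call a slope \emph{ordinary} if $\max(\delta_{-2},\delta_\infty)\geqslant3$. This
excludes exactly $\infty,-3,-2,-1,0$ and $-4,-\frac32,-\frac52$.

\begin{lemma}\label{avg}
\emph{(a)} A filling along ordinary slopes is hyperbolic if the sum of
$1/(|\alpha+2|-1)$ over its integer slopes $\alpha$ is less than $1$.

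\emph{(b)} Let $\alpha\in\{-\frac32,-\frac52\}$ and let $\beta,\gamma$ be
ordinary. Then $N(\alpha,\beta)$ is hyperbolic. So is $N(\alpha,\beta,\gamma)$,
except possibly when $\beta,\gamma$ both lie in $\{1,-5\}$ or both lie in
$\{-\frac53,-\frac73\}$.
\end{lemma}

\begin{proof}
The convex combination $\sum c_iF_i$ equals $c_i\delta_{-2}+(1-c_i)\delta_\infty$
on $T_i$. For an ordinary slope $p/q$, the values $c_i\in(0,1)$ giving length
greater than $2$ form the interval
$$\Big(\tfrac1{|p+2q|-1},\,1\Big)\ \text{ if }|q|=1,\qquad
\Big(0,\,1-\tfrac1{|q|-1}\Big)\ \text{ if }|p+2q|=1,\qquad
(0,1)\ \text{ otherwise}.$$
Assign $(0,1)$ to an unfilled torus. The right endpoints are at least $\frac12$.
So if the left endpoints have sum less than $1$, we can choose the $c_i$ in these
intervals with sum $1$. This proves (a).

In (b), $N(\alpha)$ is hyperbolic and $\delta_\infty(\alpha)=2$. By
Proposition~\ref{fill}(b), $c_2F_2+c_3F_3$ is a gauge on $N(\alpha)$ for positive
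$c_2,c_3$ with sum $1$. The interval of an ordinary slope contains $\frac12$,
except that it is $(\frac12,1)$ for $1,-5$ and $(0,\frac12)$ for
$-\frac53,-\frac73$. So suitable $c_2,c_3$ exist outside the stated cases.
\end{proof}

\paragraph{Step 1: Ordinary slopes}
Suppose that all slopes are ordinary and that Lemma~\ref{avg}(a) does not apply.
Then there are three integer slopes, or there are exactly two and both lie in
$\{1,-5\}$. We may assume that the listed pair $(1,1)$ does not occur. For three
positive integers, the inequality $\sum1/(\alpha_i+1)\geqslant1$ leaves only the
last six triples of Table~\ref{tab}. So we may assume that some slope is an
integer $n\leqslant-5$, and then $\delta_{-1}(n)\geqslant4$.

Now $N(\alpha,\beta,n)$ is hyperbolic whenever $\delta_{-1}(\beta)\geqslant3$ and
$\alpha$ is an ordinary integer. If $\alpha=1$, use the gauge of
Lemma~\ref{bundle}. Otherwise $\delta_{-1}(\alpha)\geqslant3$, and the gauge
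$$\tfrac1{10}(3G_1+3G_2+4G_3)$$
gives lengths at least $2.1$, $2.1$, $2.4$. This settles the case of three
integers.

What remains is $N(\alpha,-5,\gamma)$, with $\alpha\in\{1,-5\}$ and $\gamma$
non-integral or omitted. The gauge
$$\tfrac14(2F_1+F_2+G_3)$$
gives length at least $\frac94$ to the first two slopes, and is
$\frac34\delta_\infty$ on $T_3$. So we may assume that $\gamma$ is a half-integer.
If $\gamma\neq-\frac12$ then $\delta_{-1}(\gamma)\geqslant3$, and the previous
paragraph applies. The triple $(-5,-5,-\frac12)$ is listed, so only
$N(1,-5,-\frac12)$ is left.

\paragraph{Step 2: Two closed manifolds}
We show that
$$M_1=N(1,-5,-\tfrac12),\qquad
M_2=N(1,-4,-\tfrac32)=N(-\tfrac32,-\tfrac32,-\tfrac32)$$
are hyperbolic. They are the manifolds known as Vol3 and the Weeks manifold, so
this is not new, but we give an argument that needs no computer.

Let $X$ be hyperbolic with one boundary torus, and suppose that $X(\alpha)$
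contains an incompressible torus. Let $\beta$ be a slope at distance $\Delta$ from
$\alpha$, and let $W$ be the Whitehead link exterior. We quote two results.
\begin{itemize}
\item If $X(\beta)$ is reducible, then $\Delta\leqslant3$~\cite{Oh,Wu}.
\item If $X(\beta)$ contains an incompressible torus, then $\Delta=6$ implies
$X=W(2)$, and $\Delta=7$ implies $X=W(-\frac52)$~\cite{Go}.
\end{itemize}
For $M_1$ take $X=N(1,-\frac12)$, which is hyperbolic by Lemma~\ref{avg}(a), with
$\alpha=1$ and $\beta=-5$. Here $\Delta=6$, and $H_1(X)=\Z\oplus\Z/3$, whereas
$H_1(W(2))=\Z\oplus\Z/2$. For $M_2$ take the bundle $X=N(1,-4)$, with
$\alpha=-\frac13$ and $\beta=-\frac32$. Here $\Delta=7$. The Alexander polynomial
of $W(p/q)$ is $q(t-1)^2\pm pt$, so $W(-\frac52)$ is not fibred. In both cases
$X(\alpha)$ is toroidal by Theorem~\ref{what}. Hence $M_1$ and $M_2$ are
irreducible and contain no incompressible torus.

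Their first homology groups have orders $18$ and $25$. So if one of them is not
hyperbolic, it is Seifert over $S^2$ with at most three exceptional fibres, and is
not Haken~\cite[Chapter VI]{Ja}.

For such a Seifert manifold, every representation in $\mathrm{PSL}_2(\C)$ has real
squared traces. Indeed, if the fibre maps to the identity, the image is generated
by two elements which, like their product, have finite order. All traces are then
integer polynomials in three real numbers. If the fibre does not map to the
identity, an element with non-real squared trace is loxodromic and shares its axis
with the fibre. The whole image preserves this line and acts on it with a
non-trivial translation. So it maps onto $\Z$ or $\Z/2*\Z/2$, and the manifold
would be Haken.

It remains to find a non-real squared trace. Let $t_1,t_2,t_3,x$ be non-zero
complex numbers with
\begin{equation}\label{char}
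t_1t_2t_3=x^2-1.
\end{equation}
Choose $X_i\in\mathrm{SL}_2(\C)$ with $\operatorname{tr}X_i=t_i$ and
$X_1X_2X_3=1$. Define $a_i$ by
$$xa_i=t_i+X_{i+1}^{-1}X_{i-1}=t_{i+1}X_{i-1}+X_i,$$
where the second equality follows from $X_j+X_j^{-1}=t_j$. The middle term has
determinant $1+t_1t_2t_3$, so $\det a_i=1$. Comparing the two expressions gives
$a_i=X_{i-1}a_{i+1}$. Hence $d_ia_i^{-1}=X_{i-1}^{-1}X_{i+1}=xa_i^{-1}-t_i$, that
is,
$$d_i=x-t_ia_i.$$
So $a_i$ commutes with $d_i$, and we have a representation of $\pi_1N$ in which
$a_2a_3^{-1}$ has trace $t_1$. Drop the index $i$. From $\det d=1$ we get
$\operatorname{tr}a=(x^2+t^2-1)/xt$ and $\operatorname{tr}d=(x^2-t^2+1)/x$, and
the Cayley--Hamilton theorem gives the following implications.
$$\begin{array}{l|l|l|c}
\text{If}&\text{then}&\text{and}&\text{slope killed in }\mathrm{PSL}_2(\C)\\ \hline
t^2=1+x&\operatorname{tr}a=t&d=a^{-2}&1\\
t^2=(1-x)(1+x)^2&\operatorname{tr}a=t/(1+x)&d=a^4&-5\\
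1-t^2=\pm xt&\operatorname{tr}d=\pm1/t&d^{-2}=\pm a&-1/2\\
t=x&\operatorname{tr}d=1/x&d^2=-a&-3/2
\end{array}$$
For $M_1$ take $x=\sqrt{-3}$, take $t_1,t_2$ from the first two lines, and define
$t_3$ by (\ref{char}). Then $t_3^2=(1-x)/(1+x)$, which satisfies the third line.
For $M_2$ take $t_1=t_2=t_3=x$, a non-real root of $x^3=x^2-1$. In both cases
$t_1^2\notin\R$, so $M_1$ and $M_2$ are hyperbolic.

\paragraph{Step 3: The slopes $-\frac32$ and $-4$}
We start with the figure-eight sister $N(1,-4)$. The bundle of trace $3$ is the
figure-eight knot exterior, whose maximal cusp torus has area $2\sqrt3$ and fibre
slope of length $2\sqrt3$~\cite[Chapter 4]{Th}. The same holds for $N(1,-4)$,
since the two bundles have a common double cover along the base. The slopes $1$
and $-1$ are orthogonal by (S6), so $p/q$ has squared length $3(p+q)^2+(p-q)^2$.

By the 6-theorem~\cite{Ag,La} and geometrization, a slope of length greater than
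$6$ gives a hyperbolic filling. So does a slope with $|p+q|\geqslant3$, by
Lemma~\ref{bundle}. So do $-\frac32$ and $-\frac23$, by Step~2 and (S6). The
exceptional slopes of $N(1,-4)$ are therefore among
\begin{equation}\label{sister}
\infty,\ -3,\ -2,\ -1,\ 0,\ -\tfrac12,\ -\tfrac13,\ 1.
\end{equation}

Now consider $N(-\frac32,\beta,\gamma)$, with $\gamma$ possibly omitted, and with
$\beta,\gamma$ outside the set $Z=\{\infty,-3,-2,-1,0,-\frac52\}$. The move (S2)
preserves $Z$ and exchanges
$$1\leftrightarrow-\tfrac73,\qquad-5\leftrightarrow-\tfrac53,\qquad
-4\leftrightarrow-\tfrac32,\qquad-\tfrac12\leftrightarrow-\tfrac83.$$

Suppose that $\beta$ and $\gamma$ are ordinary. By Lemma~\ref{avg}(b) and (S2) we
may assume that both lie in $\{1,-5\}$. Unless both are $1$, the move (S1) turns
the manifold into $N(-4,-\frac23,2)$ or $N(-4,-\frac43,2)$. These are hyperbolic,
since the gauge
$$\tfrac1{10}(5F_1+2F_3+3G_2)$$
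gives lengths $2.1$, $2.1$, $2.2$.

Otherwise, by (S2) we may assume that $\beta=-\frac32$. By (S1) the manifold is
$N(-4,1,-\gamma-3)$. By (\ref{sister}) it is hyperbolic unless $\gamma$ is $-4$ or
$-\frac83$.

We have shown that a non-hyperbolic filling of $N(-\frac32)$ has a slope in $Z$,
or has one of the unordered pairs of slopes
$$(1,1),\quad(-\tfrac73,-\tfrac73),\quad(-\tfrac32,-4),\quad
(-\tfrac32,-\tfrac83),\quad(-4,-\tfrac12).$$
Apply (S1) to these, in both orders. A non-hyperbolic filling of $N(-4)$ has a
slope in $\{\infty,-3,-2,-1,0,-\frac12\}$, or has one of the pairs
$$(-4,-\tfrac23),\quad(1,1),\quad(-\tfrac32,-\tfrac32),\quad
(1,-\tfrac13),\quad(-\tfrac32,-\tfrac52).$$
All these fillings are listed.

\paragraph{Step 4: The slope $-\frac52$}
Consider an unlisted $N(-\frac52,\beta,\gamma)$, with $\beta$ possibly omitted. By
Step~3 we may assume that each of $\beta,\gamma$ is ordinary or equal to
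$-\frac52$.

If both are ordinary, Lemma~\ref{avg}(b) leaves four unlisted pairs. The move (S3)
transforms them as follows:
$$(1,-5)\mapsto(-\tfrac43,-\tfrac74),\qquad(-5,-5)\mapsto(-\tfrac23,-\tfrac74),$$
$$(-\tfrac73,-\tfrac53)\mapsto(2,-\tfrac12),\qquad
(-\tfrac73,-\tfrac73)\mapsto(2,-\tfrac54).$$
The new pairs are covered by the same lemma.

If instead $\gamma=-\frac52$, then (S3) gives $N(-\frac52,\beta',-\frac43)$ with
$\beta'=-\frac{\beta+3}{\beta+2}$. The map $\beta\mapsto\beta'$ preserves
$\{\infty,-3,-2,-1,0,-\frac32\}$, so $\beta'$ is outside this set. Also
$\beta'\neq-\frac52$, since $\beta=-\frac43$ gives a listed triple. If
$\beta'=-4$, the new triple is unlisted and Step~3 applies. Otherwise $\beta'$ is
ordinary or omitted, and Lemma~\ref{avg}(b) applies. This completes the proof of
Theorem~\ref{which}.\qed

\end{document}
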